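\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\BT}{\overline T}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title[Affine strata of $k$-differentials]{Affine strata of $k$-differentials beyond the nonvarying range}
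\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a projectivized stratum of $k$-differentials in genus $g$ with $n$ zeros and poles is an affine variety whenever $g+n\leq 7$, for every $k$ and every signature. This extends the affineness in Chen's theorem on nonvarying abelian and quadratic strata to infinitely many strata of finite area in each genus from three to six, including strata with nontrivial tautological rings. The result follows from a numerical criterion on the cone angles of the stratum and of its degenerations, which we derive from the semipositivity of an eigenbundle of the Hodge bundle of the canonical cover.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix $k\geq 1$ and a tuple of integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$, where $n\geq 1$ and $2g-2+n>0$. The projectivized stratum $\PP_g^k(\mu)$ is the closed locus in $\MM_{g,n}$ of smooth pointed complex curves on which $\sum m_ip_i$ is the divisor of a $k$-differential. We include all of its components, and we call it affine if its coarse moduli space is affine. The differentials have finite area exactly when $m_i>-k$ for all $i$.

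It is an open problem to decide which strata of finite area are affine, or even which of them contain complete curves (see \cite[Problem 6.2]{ChenYuSurvey} and \cite{ChenComplete}). Chen's theorem \cite[Theorem 1.1]{Chen} states that the nonvarying strata of \cite{ChenMoeller1, ChenMoeller2} have trivial tautological rings and are affine. These strata have $k\leq 2$, and only finitely many of them are nonhyperelliptic of genus at least two. Affineness is deduced there from the vanishing of the tautological classes. For holomorphic abelian differentials, that vanishing is now known to characterize the nonvarying strata \cite[Corollary 1.6]{ChenVarying}.

Our main result shows that affineness holds in a much larger range, with no condition on $k$ or on the orders of the zeros and poles.

\begin{theorem}
\label{thm:main}
Suppose that $g+n\leq 7$ or $(g,n)=(2,6)$. Then $\PP_g^k(\mu)$ is affine for every $k\geq 1$ and every signature $\mu$ with $n$ entries.
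\end{theorem}

For example, the locus of pointed curves $(X,p)$ with $k(2g-2)p\sim kK_X$ is affine for all $k$ when $g\leq 6$. The theorem also covers varying strata, such as $\PP_5^2(16)$, $\PP_3^1(1,1,1,1)$, and the two spin components of $\PP_6^1(10)$. The abelian ones among these have nontrivial tautological rings by \cite[Corollary 1.4]{ChenVarying}, so the other conclusion of Chen's theorem does not extend to this range.

For $k\leq 2$ more zeros and poles can be allowed. Put $\varepsilon(1)=\varepsilon(4)=4/3$, $\varepsilon(3)=6/5$, and $\varepsilon(m)=2$ for all other integers $m$.

\begin{theorem}
\label{thm:more}
The stratum $\PP_g^k(\mu)$ is affine in each of the following cases:
\begin{enumerate}
\item $k=2$ and $2g-2+\sum_i\varepsilon(m_i)<12$;
\item $k=1$ and $g\leq 4$, with arbitrary zeros and poles;
\item $k=1$, all $m_i\geq 0$, and $\sum_i m_i(m_i+2)/(m_i+1)<12$.
\end{enumerate}
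\end{theorem}

Every nonhyperelliptic stratum of genus at least two in the lists of \cite{ChenMoeller1, ChenMoeller2} satisfies $g+n\leq 7$, except for the signature $(3,3,3,3)$, to which Theorem~\ref{thm:more}(1) applies. The other strata in those lists are affine for elementary reasons: hyperelliptic components are finite images of spaces $\MM_{0,m}$, and strata in genus one are closed in the affine space $\MM_{1,n}$.

As in \cite[Corollary 1.3]{Chen}, affineness has a topological consequence by \cite{Narasimhan}.

\begin{corollary}
\label{cor:homology}
Let $\PP$ be a component of a stratum in Theorem~\ref{thm:main} or~\ref{thm:more}. Then $\PP$ contains no complete curve, and $H_d(\PP,\bbZ)=0$ for $d>\dim_\bbC\PP$.
\end{corollary}

Both theorems follow from a single criterion. Write
$$a_i=\frac{m_i+k}{k},\qquad \ba=(a_1,\ldots,a_n),$$
so that $2\pi a_i$ is the cone angle at $p_i$ when $a_i>0$. Let
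$$b(x)=1-6\{x\}(1-\{x\}),$$
where $\{x\}$ is the fractional part. This function is even and has period one. For a tuple $\nu$ of rational numbers define
$$\chi(\nu)=\sum_{a\in\nu}a,\qquad
\kappa(\nu)=\sum_{0\neq a\in\nu}\Big(a-\frac1a\Big),\qquad
\sigma(\nu)=\sum_{0\neq a\in\nu}\Big(a-\frac{b(a)}a\Big).$$
When a differential degenerates, the part of the curve above a given level has its own tuple of angles. We call such tuples, together with $\ba$ itself, the \emph{top signatures} of $\mu$. They form a finite set, which is defined combinatorially in Section~\ref{subsec:top}. A top signature is \emph{positive} if all its entries are positive.

\begin{theorem}
\label{thm:criterion}
Let $g$, $k$, and $\mu$ be arbitrary. Suppose there is a rational number $t\geq 0$ such that
$$\sigma(\nu)+t\,\kappa(\nu)<12$$
for every positive top signature $\nu$ of $\mu$. Then $\PP_g^k(\mu)$ is affine.
\end{theorem}

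We do not obtain a classification of all affine strata. The criterion already fails for some signatures just outside the range of Theorem~\ref{thm:main}, and we leave those cases undecided (see Remark~\ref{remark:limit}).

\begin{remark}
\label{remark:gap}
Our proofs do not use the affineness statements of \cite{Chen}, including the statement \cite[Theorem 1.2]{Chen} that all strata of infinite area are affine. The arguments in \cite[Proposition 2.2 and Section 4.4]{Chen} produce an ample divisor supported on the boundary, but they do not control the signs of its coefficients. This gives only quasi-affineness (see Remark~\ref{remark:signs} and Section~\ref{sec:infinite}). Our results supply the missing step for the nonvarying strata, and for strata of infinite area in the ranges above.
\end{remark}

\subsection*{Strategies of the proofs}
On the canonical cover, a $k$-th root of the differential spans a line in an eigenbundle of the Hodge bundle. In finite area the quotient by this line is nef. On the stratum its determinant is $\sigma(\ba)/12-1$ times the class of the line. When this number is negative, we can add ample classes to obtain ample divisors supported on the boundary. We express the order of such a divisor along a degeneration as an integral over the top signatures that occur. The hypothesis of Theorem~\ref{thm:criterion} then yields several ample boundary divisors, at least one of which is positive along each degeneration, and this implies affineness. Theorem~\ref{thm:main} follows from the estimate $\sigma(\nu)\leq 2(g+n-1)$ for $g+n\leq 7$, which is independent of $k$.

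\subsection*{Related works}
The closest earlier result is due to Mullane \cite{Mullane}. He used the nefness of the quotient of the Hodge bundle by the tautological line to exclude complete curves from the strata in Theorem~\ref{thm:more}(3). He also excluded them from the borderline stratum $\PP^1_5(1^8)$, which our criterion does not reach. Proposition~\ref{prop:nef} is the version of his observation for canonical covers and for differentials with poles.

Semipositivity of eigenbundles was used by Fedorchuk \cite{Fedorchuk} to construct nef divisors in genus zero. We take the class of the eigenbundle from Chiodo \cite{Chiodo}. Related formulas appear in \cite{EKZ} for $k=2$ and in \cite{KSZ} for principal strata. The relations in Section~\ref{subsec:weights} are versions, for arbitrary one-parameter degenerations, of those in \cite{ChenTauto, CCM}. For explicit descriptions of nonvarying abelian strata see \cite{ChenAffine, ChenYu}, and for an analytic bound on the cohomological dimension of all holomorphic abelian strata see \cite{Mondello}.

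\section{Affineness and top signatures}
\label{sec:criteria}

\subsection{Ample divisors on the boundary}

Let $\BT$ be a normal projective variety and $T\subset\BT$ a dense open subset. An \emph{arc} is a holomorphic map $\gamma$ from a disc to $\BT$ such that $\gamma^{-1}(\BT\setminus T)=\{0\}$. A \emph{boundary divisor} is a $\bbQ$-Cartier $\bbQ$-divisor $D$ supported on $\BT\setminus T$, not necessarily effective. We write $\ord_\gamma D$ for the multiplicity of $\gamma^*D$ at $0$.

\begin{proposition}
\label{prop:affine}
Let $D_1,\ldots,D_r$ be ample boundary divisors, where $r\geq1$. Suppose that for every arc $\gamma$ there is an index $i$ with $\ord_\gamma D_i>0$. Then $T$ is affine.
\end{proposition}

\begin{proof}
After taking multiples we may assume that the $D_i$ are Cartier and very ample. Sections of $\OO(D_i)$ are rational functions which are regular on $T$. Choosing a basis of sections for each $i$ gives a morphism $f\colon T\to\bbA^N$. It is injective because $D_1$ is very ample.

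If $\ord_\gamma D_i>0$, then a basis element which generates $\OO(D_i)$ at $\gamma(0)$ has a pole along $\gamma$. Hence $f$ is unbounded along every arc. It follows that the graph of $f$ is closed in $\BT\times\bbA^N$, since any other point of its closure would give an arc along which $f$ is bounded. Thus $f$ is proper and injective, hence finite, and $T$ is affine.
\end{proof}

\begin{remark}
\label{remark:signs}
The condition on arcs cannot be dropped. Let $\BT$ be the blowup of $\bbP^2$ at the origin of $\bbA^2$, with exceptional curve $C$ and line at infinity $H$. The divisor $2H-C$ is ample, but the complement $\bbA^2\setminus\{0\}$ of its support is not affine.
\end{remark}

\subsection{Top signatures}
\label{subsec:top}

We use the combinatorial data of twisted differentials \cite{BCGGM}. Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs. For a vertex $v$ of genus $g_v$ and valence $n_v$, put $\chi_v=2g_v-2+n_v>0$. A \emph{twist} of type $\mu$ assigns a number in $\frac1k\bbZ$ to each leg and to each end of an edge, subject to three conditions:
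\begin{itemize}
\item the $i$-th leg carries $a_i$;
\item the two ends of an edge carry opposite numbers;
\item the numbers at each vertex $v$ add up to $\chi_v$.
\end{itemize}
An edge is \emph{horizontal} if its ends carry zero.

For a set $U$ of vertices, let $\nu(U)$ be the tuple of numbers on the legs at $U$ and on the ends in $U$ of the edges leaving $U$. We remember which entries come from edges and which come from each leg. Clearly $\chi(\nu(U))=\sum_{v\in U}\chi_v$. If $U$ spans a connected subgraph of arithmetic genus $g_U$ and $\nu(U)$ has $n_U$ entries, then
\begin{equation}
\label{eq:sum}
\chi(\nu(U))=2g_U-2+n_U>0.
\end{equation}

We call a nonempty set $U$ \emph{upper} if all entries of $\nu(U)$ coming from edges are positive. A \emph{top signature} of $\mu$ is a tuple $\nu(U)$, where $U$ is an upper set in a stable graph with a twist of type $\mu$. Taking all vertices gives $\ba$. There are finitely many top signatures, because the entries coming from edges are positive elements of $\frac1k\bbZ$ with bounded sum. We set $\one_i(\nu)=1$ if the $i$-th leg contributes to $\nu$, and $\one_i(\nu)=0$ otherwise.

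\section{Divisor classes on the canonical cover}
\label{sec:classes}

This section is devoted to the proof of Theorem~\ref{thm:criterion}.

\subsection{A finite cover of the stratum}
\label{subsec:cover}

Let $G$ be the group of $k$-th roots of unity and $\zeta$ its standard character. A $k$-differential $\omega$ of type $\mu$ on $X$ has a canonical $G$-cover $Y\to X$, possibly disconnected and branched only over the $p_i$. On $Y$ it becomes the $k$-th power of a $\zeta$-eigenform $\hat\omega$ \cite{BCGGM}. At a point over $p_i$ with ramification index $r\leq k$, the order of $\hat\omega$ is $ra_i-1$.

The stack of admissible $G$-covers of stable $n$-pointed curves of genus $g$ is proper, and its coarse space is finite over that of $\BM_{g,n}$ \cite{ACV}. Choose a projective scheme $S$ with a finite surjective morphism to this stack \cite{Vistoli}. It carries families $\pi\colon X\to S$ and $\hat\pi\colon Y\to S$. After a further finite cover, the points of $Y$ over the $p_i$ are given by sections. Let $Z$ be the divisor on $Y$ in which each section over $p_i$ has coefficient $1+k|a_i|$ if $a_i\leq0$, and coefficient zero otherwise. Put
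$$E=\hat\pi_*\omega_{\hat\pi}\ \subset\ F=\hat\pi_*\omega_{\hat\pi}(Z).$$
Both are vector bundles whose formation commutes with base change, since $Z$ is either zero or meets every connected component of every fiber. Denote their $\zeta$-eigenbundles by $E_\zeta$ and $F_\zeta$.

Let $\bbP(F_\zeta)$ be the bundle of lines in $F_\zeta$. Over a smooth curve, the $k$-th power of a nonzero $\hat\omega\in F_\zeta$ descends to a nonzero $k$-differential $\omega$ with poles only at the $p_i$. The conditions $\ord_{p_i}\omega\geq m_i$ are closed, and by degree they force $\omega$ to have type $\mu$. They hold for at most one line in each fiber. Hence they define a closed subset $T'$ of the part of $\bbP(F_\zeta)$ over smooth curves, and $T'\to\PP_g^k(\mu)$ is finite and surjective.

Let $\BT$ be the normalization of the closure of an irreducible component of $T'$, and let $T\subset\BT$ be the open set where the curves are smooth. By Chevalley's theorem on finite surjective images of affine schemes, it suffices to prove that each such $T$ is affine.

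From now on all families are pulled back to $\BT$, and divisor classes are taken in $\Pic(\BT)\otimes\bbQ$. Let $\LL\subset F_\zeta$ be the tautological line bundle and $\xi=c_1(\LL)$. On $T$, the class $\eta$ of \cite{Chen} equals $k\xi$. Put $\lambda_\zeta=c_1(E_\zeta)$ and $\omega_{\log}=\omega_\pi(\sum p_i)$. We use the classes $\lambda$, $\psi_i$, $\delta$, and $\kappa_1=\pi_*(c_1(\omega_{\log})^2)$ from $\BM_{g,n}$. The classes $\lambda$ and $\psi_i$ are nef, and $\kappa_1$ is ample on $\BM_{g,n}$ \cite{Cornalba}. Since $-\xi$ is relatively ample on $\bbP(F_\zeta)$, we can fix a small rational $s>0$ such that
$$A=\kappa_1-s\xi$$
is ample on $\BT$.

For $q\in\frac1k\bbZ\cap[0,\frac12]$, let $\delta_q$ be the part of the boundary divisor $\delta$ formed by the nodes around which the cover has monodromy $e^{\pm2\pi\sqrt{-1}\,q}$. Mumford's formula and its extension to eigenbundles read
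\begin{align}
12\lambda&=\kappa_1-\sum_i\psi_i+\sum_q\delta_q, \label{eq:mumford}\\
12\lambda_\zeta&=\kappa_1-\sum_ib(a_i)\psi_i+\sum_qb(q)\delta_q. \label{eq:chiodo}
\end{align}
The second is the degree one part of \cite[Theorem 1.1.1]{Chiodo}, applied to the eigensheaf of $\OO_Y$ whose first cohomology is dual to $E_\zeta$. This sheaf is a $k$-th root of $\OO(-\sum r_ip_i)$ with $0\leq r_i<k$ and $r_i/k\equiv\pm a_i \pmod\bbZ$, and $b(x)=6B_2(\{x\})$ for the Bernoulli polynomial $B_2$. We need \eqref{eq:chiodo} only up to numerical equivalence.

We move the terms with $a_i=0$ to the left. Put $\psi^0=\sum_{a_i=0}\psi_i$ and
$$\Lambda=\kappa_1-\sum_{a_i\neq0}\psi_i+\sum_q\delta_q,\qquad
\Lambda_\zeta=\kappa_1-\sum_{a_i\neq0}b(a_i)\psi_i+\sum_qb(q)\delta_q.$$
Then we have the numerical equivalences
\begin{equation}
\label{eq:Lambda}
\Lambda\equiv12\lambda+\psi^0,\qquad \Lambda_\zeta\equiv12\lambda_\zeta+\psi^0.
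\end{equation}

\subsection{Degeneration along an arc}
\label{subsec:arc}

Over $T$, the map $\hat\omega^{\otimes k}\mapsto\omega$ is an isomorphism from $\pi^*\LL^k$ to $\omega_{\log}^k(-\sum ka_ip_i)$. Its divisor is a Cartier divisor $V$ on $X$, supported over $\BT\setminus T$, and
\begin{equation}
\label{eq:V}
\omega_{\log}^k\cong\pi^*\LL^k\otimes\OO\Big(\sum_ika_ip_i+V\Big).
\end{equation}

Let $\gamma$ be an arc with parameter $u$, and let $\Gamma$ be the dual graph of its central fiber. The node corresponding to an edge $e$ has a local equation $xx'=u^{l_e}$ with $l_e\geq1$. Choose a generator $\hat\omega$ of $\gamma^*\LL$, and let $\omega$ be the associated family of $k$-differentials. Define the \emph{depth} $d_v$ of a vertex by requiring that $\omega$ vanish to order $kd_v$ along the component $X_v$. Thus $V$ pulls back to $\sum kd_vX_v$. The form $\hat\omega$ is regular away from $Z$ and is not identically zero on the central fiber, so $\min_vd_v=0$.

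Near a node, $\omega$ has no zeros or poles outside the central fiber. Therefore
$$\omega=(\text{unit})\cdot u^{kd_v}x^{ka}\Big(\frac{dx}x\Big)^k$$
for some $a\in\frac1k\bbZ$, where $x$ is the coordinate on the branch in $X_v$. If the other branch lies in $X_{v'}$, then substituting $x=u^{l_e}/x'$ gives
\begin{equation}
\label{eq:depth}
d_{v'}-d_v=l_ea.
\end{equation}
Assign $a$ to the end of $e$ at $v$, and $-a$ to its other end. The restriction of $u^{-kd_v}\omega$ to $X_v$ is a rational section of a line bundle of degree $k\chi_v$, so these numbers define a twist of type $\mu$. The local form also shows that the monodromy of the cover around the node is $e^{\pm2\pi\sqrt{-1}\,a}$.

For $y>0$, the set $U_y=\{v: d_v<y\}$ is upper by \eqref{eq:depth}. We obtain top signatures $\nu_y=\nu(U_y)$, with $\nu_y=\ba$ for $y>\max_vd_v$. Let $l_{\rm hor}$ be the sum of the $l_e$ over the horizontal edges.

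\subsection{Weights}
\label{subsec:weights}

Let $w$ be a $\bbQ$-valued function on the set of top signatures, and let $c\in\bbQ$. We say that a class $L$ \emph{admits the weight} $(w,c)$ if $L=w(\ba)\xi+[D]$ for a boundary divisor $D$ such that every arc satisfies
\begin{equation}
\label{eq:weight}
\ord_\gamma D=c\,l_{\rm hor}+\int_0^\infty\big(w(\ba)-w(\nu_y)\big)\,dy.
\end{equation}
This notion is compatible with rational linear combinations. We do not require weights to be unique.

\begin{proposition}
\label{prop:weights}
The following classes admit the indicated weights:
$$\begin{array}{c|ccccc}
L&\xi&a_i\psi_i&\kappa_1&\Lambda&\Lambda_\zeta\\ \hline
(w,c)&(1,0)&(\one_i,0)&(\chi,0)&(\kappa,1)&(\sigma,1)
\end{array}$$
The statement for $a_i\psi_i$ includes the case $a_i=0$.
\end{proposition}

\begin{proof}
For $\xi$ take $D=0$.

Restrict \eqref{eq:V} to the section $p_i$. There $\omega_{\log}$ is trivial and $\OO(p_i)$ has class $-\psi_i$, so $a_i\psi_i=\xi+\frac1k[p_i^*V]$. If the $i$-th leg is at the vertex $v$, then the order of $\frac1kp_i^*V$ along the arc is
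$$d_v=\int_0^\infty\big(1-\one_i(\nu_y)\big)\,dy.$$

Next take the Deligne pairing \cite{Deligne} of \eqref{eq:V} with $\omega_{\log}$. The sections $p_i$ contribute nothing, and we get
$$\kappa_1=\chi(\ba)\xi+\tfrac1k\,c_1\langle\omega_{\log},\OO(V)\rangle.$$
The canonical trivialization of $\OO(V)$ over $T$ induces a trivialization of $\langle\omega_{\log},\OO(V)\rangle$ over $T$, whose divisor is a boundary divisor. This construction commutes with base change. Along an arc, the order of this divisor is therefore the degree of $\omega_{\log}$ on $\sum kd_vX_v$. Dividing by $k$ gives
$$\sum_vd_v\chi_v=\int_0^\infty\big(\chi(\ba)-\chi(\nu_y)\big)\,dy.$$

Finally, $\ord_\gamma\delta_q$ is the sum of the $l_e$ over the edges whose ends carry numbers congruent to $\pm q$ modulo $\bbZ$. By \eqref{eq:depth}, an edge whose ends carry $\pm a$ with $a>0$ contributes the entry $a$ to $\nu_y$ for $y$ in an interval of length $l_ea$. Hence $\delta_q$ admits a weight with $w(\nu)=-\sum1/a$, where the sum is over the entries $a\equiv\pm q$ coming from edges. Its coefficient $c$ is one for $q=0$ and zero otherwise. Substituting these weights into the definitions of $\Lambda$ and $\Lambda_\zeta$ gives the last two columns.
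\end{proof}

\subsection{A nef class}

Put $\Psi=-\sum_{a_i\leq0}a_i\psi_i$. This class is nef, and it is zero in the case of finite area.

\begin{proposition}
\label{prop:nef}
The class $\lambda_\zeta-\xi+M\Psi$ is nef on $\BT$ for all sufficiently large $M$.
\end{proposition}

\begin{proof}
The Hodge bundle $E$ is nef \cite{Fujita, Kollar}. Filter $F/E$ by pole orders. The forms with simple poles give the bundle of residues that add up to zero on each connected component of $Y$, and this bundle is trivial. Each further step gives a negative power of the cotangent line at a section over some $p_i$ with $a_i<0$. The class of that cotangent line is a positive multiple of $\psi_i$.

Extensions of nef bundles are nef. It follows that $(F/E)^\vee$ is nef, and that $F\otimes\OO(M_0\Psi)$ is nef for a sufficiently large multiple $M_0$ of $k$. Direct summands and quotients of nef bundles are nef, so the same holds for
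$$(F_\zeta/E_\zeta)^\vee\qquad\text{and}\qquad(F_\zeta/\LL)\otimes\OO(M_0\Psi).$$
The sum of their first Chern classes is $\lambda_\zeta-\xi+(\operatorname{rank}F_\zeta-1)M_0\Psi$. Since $\Psi$ is nef, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For positive rational numbers $M$ and $s'$ consider
$$L=\Lambda_\zeta-12\xi+t\Lambda+M\Psi+s'A.$$
By \eqref{eq:Lambda} and Proposition~\ref{prop:nef}, this class is ample for large $M$ and every $s'>0$. By Proposition~\ref{prop:weights} it admits the weight $(w,1+t)$, where
$$w(\nu)=\sigma(\nu)+t\kappa(\nu)-12-M\sum_{a_i\leq0}\one_i(\nu)+s'\big(\chi(\nu)-s\big).$$
A top signature which is not positive contains a leg with $a_i\leq0$. There are finitely many top signatures, so the hypothesis allows us to choose $M$ large and $s'$ small such that $w(\nu)<0$ for all of them. In particular $w(\ba)<0$.

For each $i$ with $a_i>0$, the class
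$$L_i=L-w(\ba)\,a_i\psi_i$$
is ample, being the sum of an ample class and a nef class. It admits the weight $(w-w(\ba)\one_i,\,1+t)$, whose first component vanishes at $\ba$. Thus $L_i$ is the class of an ample boundary divisor $D_i$ whose orders are given by \eqref{eq:weight}.

Given an arc $\gamma$, choose a vertex $v$ of maximal depth $d$. By \eqref{eq:depth}, all ends of edges at $v$ carry nonpositive numbers. Since $\chi_v>0$, some leg $i$ at $v$ has $a_i>0$. We have $\one_i(\nu_y)=0$ for $0<y\leq d$, and $\nu_y=\ba$ for $y>d$. Therefore
$$\ord_\gamma D_i=(1+t)\,l_{\rm hor}-\int_0^dw(\nu_y)\,dy.$$
This is positive if $d>0$. If $d=0$, then all edges are horizontal, and there is at least one edge because the central fiber is singular. So the order is again positive. By Proposition~\ref{prop:affine}, $T$ is affine, and hence so is $\PP_g^k(\mu)$.
\end{proof}

\section{Strata in low genus}
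\label{sec:low}

We now deduce Theorems~\ref{thm:main} and~\ref{thm:more} from Theorem~\ref{thm:criterion}. Throughout this section, $\nu=\nu(U)$ is a positive top signature. Let $U_1,\ldots,U_p$ be the connected components of the subgraph spanned by $U$. Write $g_j$ for the arithmetic genus of $U_j$, and $n_j\geq1$ for the number of entries of $\nu(U_j)$.

We call the connected components $W$ of the subgraph spanned by the remaining vertices the \emph{lower components}. Each of them carries a leg, by \eqref{eq:sum}, because the entries of $\nu(W)$ coming from edges are negative.

For $a>0$ put $\phi(a)=-1-b(a)/a$, so that
\begin{equation}
\label{eq:phi}
\sigma(\nu)=\sum_{a\in\nu}\big(a+1+\phi(a)\big).
\end{equation}

\subsection{The case $g+n\leq7$}

\begin{lemma}
\label{lemma:angles}
Let $\nu'$ consist of $n'$ positive rational numbers with sum $2g'-2+n'$, where $1\leq n'\leq7$ and $g'\geq0$ is an integer. Then
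$$\sigma(\nu')\leq2(g'+n'-1).$$
Equality holds only for $\nu'=(\frac13,\frac13,\frac13)$ and $\nu'=(\frac12,\frac12,\frac12,\frac12)$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we must show that $\sum_{a\in\nu'}\phi(a)\leq0$. For $0<a<1$ we have
$$\phi(a)=5-6a-\frac1a=-\frac{(2a-1)(3a-1)}a.$$
This function is strictly concave, with maximum $5-2\sqrt6<\frac5{48}$. For $a\geq1$ put $x=\{a\}$. The polynomial $48x^2-45x+11$ has negative discriminant, so
$$-b(a)=6x(1-x)-1<\tfrac38(1+x)\leq\tfrac38a.$$
Hence $\phi(a)<-\frac58$. If some entry is at least one, the sum is thus less than $6\cdot\frac5{48}-\frac58=0$.

If all entries are less than one, then $g'=0$ and $n'\geq3$. Concavity bounds the sum by $n'\phi(1-2/n')$, with equality only when all entries agree. This bound is zero for $n'=3,4$ and negative for $n'\geq5$.
\end{proof}

Suppose there are $p'$ lower components and $r$ edges leaving $U$. Then $g\geq\sum g_j+r-p-p'+1$. Since every lower component carries a leg, we also have $\sum n_j\leq r+n-p'$. Adding these inequalities gives
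$$\sum_{j=1}^p(g_j+n_j-1)\leq g+n-1.$$
The summands are nonnegative. If $g+n\leq7$, it follows that $n_j\leq7$ for all $j$, and Lemma~\ref{lemma:angles} yields
$$\sigma(\nu)\leq2(g+n-1)\leq12.$$
Moreover, if $\sigma(\nu)=12$, then every entry of $\nu$ is $\frac13$ or $\frac12$, and so $\kappa(\nu)<0$. As there are finitely many $\nu$, Theorem~\ref{thm:criterion} applies with any sufficiently small $t>0$.

\subsection{The case $(g,n)=(2,6)$}

The identity $b(a)+\frac12=6(\{a\}-\frac12)^2$ gives
$$\sigma(\nu)+\tfrac12\kappa(\nu)=\tfrac32\chi(\nu)-\sum_{a\in\nu}\frac{6(\{a\}-\frac12)^2}a\leq\tfrac32\chi(\ba)=12.$$
Equality forces $\nu=\ba$ and forces every $2a_i$ to be a positive odd integer. If this does not happen, we take $t=\frac12$.

Otherwise the $2a_i$ are six positive odd integers with sum $16$, and $\kappa(\ba)=8-2\sum1/(2a_i)$. If at least four of these integers equal one, their reciprocals add up to more than four. If at most three equal one, their reciprocals add up to less than four, because $(1,1,1,3,3,3)$ does not have sum $16$. Hence $\kappa(\ba)\neq0$, and a suitable $t$ close to $\frac12$ works. This completes the proof of Theorem~\ref{thm:main}.

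\subsection{Quadratic differentials}

Let $k=2$. On $\frac12\bbZ_{>0}$ we have $\phi\leq0$, and
$$\phi(\tfrac12)=0,\quad\phi(1)=-2,\quad\phi(\tfrac32)=-\tfrac23,\quad\phi(\tfrac52)=-\tfrac45,\quad\phi(3)=-\tfrac43.$$
Let $W$ be a lower component, joined to $U$ by $r_W$ edges $e$ with entries $a_e>0$ in $\nu$. Equation~\eqref{eq:sum} for $W$ says that
\begin{equation}
\label{eq:lower}
\sum_e(a_e+1)=\sum_{i\in W}(a_i-1)+2-2g_W,
\end{equation}
where $i\in W$ means that the $i$-th leg lies on $W$. Since $\sum_i(a_i-1)=2g-2$, we deduce from \eqref{eq:phi} that
$$\sigma(\nu)=2g-2+\sum_{i\in U}\big(2+\phi(a_i)\big)+\sum_Ws_W,\qquad
s_W=2-2g_W+\sum_e\phi(a_e).$$
The values above show that $2+\phi(a_i)\leq\varepsilon(m_i)$ for $i\in U$.

We claim that $s_W\leq\sum_{i\in W}\varepsilon(m_i)$. Since $s_W\leq2-2g_W$ and $\varepsilon>1$, we need only consider the case where $g_W=0$ and $W$ has a single leg $i$, with $m_i\in\{1,3,4\}$. Then $r_W\geq2$ by \eqref{eq:sum}, while \eqref{eq:lower} gives $\frac32r_W\leq a_i+1\leq4$. So there are exactly two edges, and their entries add up to $m_i/2$. This is impossible for $m_i=1$. For $m_i=3$ the entries are $(\frac12,1)$, and $s_W=0$. For $m_i=4$ they are $(\frac12,\frac32)$ or $(1,1)$, and $s_W\leq\frac43$. The claim follows.

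Therefore $\sigma(\nu)\leq2g-2+\sum_i\varepsilon(m_i)$. Taking $t=0$ proves Theorem~\ref{thm:more}(1).

\subsection{Abelian differentials}

Let $k=1$, so that $\sigma=\kappa$. Every positive integer $a$ satisfies $a-1/a\leq\frac32(a-1)$. By \eqref{eq:sum},
$$\sigma(\nu)\leq\sum_j(3g_j-3)\leq3g-3.$$
Taking $t=0$ proves Theorem~\ref{thm:more}(2).

Now assume that $m_i\geq0$ for all $i$. Equation~\eqref{eq:lower}, which holds for every $k$, gives
$$\kappa(\ba)-\kappa(\nu)=\sum_W\Big(2g_W-2+\sum_{i\in W}\frac{m_i}{m_i+1}+\sum_e\Big(1+\frac1{a_e}\Big)\Big).$$
The term of $W$ is positive if $g_W\geq1$ or $r_W\geq2$. In the remaining case $a_e=1+\sum_{i\in W}m_i$, and the term is nonnegative because $x/(x+1)$ is subadditive for $x\geq0$. Thus $\sigma(\nu)\leq\kappa(\ba)=\sum_im_i(m_i+2)/(m_i+1)$. Taking $t=0$ proves Theorem~\ref{thm:more}(3).

\begin{remark}
\label{remark:limit}
For $3\leq g\leq7$, the stratum $\PP_g^2(3g+3,-1^{7-g})$ has $g+n=8$. With $a_1=(3g+5)/2$ it satisfies
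$$\sigma(\ba)=13-\frac{b(a_1)}{a_1}>12,\qquad\kappa(\ba)=3g-8-\frac1{a_1}>0.$$
Similarly, $\PP_2^2(3,2,1,1,-1^3)$ has $n=7$, $\sigma(\ba)=\frac{371}{30}$, and $\kappa(\ba)=\frac{23}{30}$. No $t\geq0$ works for these strata. Hence in each genus from two to six, Theorem~\ref{thm:criterion} does not allow the bound on $n$ in Theorem~\ref{thm:main} to be raised, and in genus seven it already fails for $n=1$. This is a limit of the criterion, and we do not claim that these strata are not affine.
\end{remark}

\section{Strata of infinite area}
\label{sec:infinite}

For a stratum of infinite area, $\ba$ is not positive. Theorem~\ref{thm:criterion} then imposes conditions only on those degenerations in which all poles of order at least $k$ lie below the top part. We explain why these degenerations cannot be ignored.

Suppose $a_i\leq0$. The ample class used in \cite[Section 4.4]{Chen} is $\kappa_1-\chi(\ba)a_i\psi_i$. By Proposition~\ref{prop:weights} it is the class of a boundary divisor $D$ with weight $(\chi-\chi(\ba)\one_i,\,0)$. If the $i$-th leg lies at a vertex of maximal depth $d>0$, then
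$$\ord_\gamma D=-\int_0^d\chi(\nu_y)\,dy<0.$$
Thus $D$ is not effective when such an arc exists. The next proposition constructs degenerations of this kind. It shows that affineness of all strata of infinite area would settle the open question on complete curves in holomorphic strata.

\begin{proposition}
\label{prop:surgery}
Let $\mu=(m_1,\ldots,m_n)$ be a signature of holomorphic abelian differentials in genus $g\geq2$, and let $\mu'=(m_1+1,m_2,\ldots,m_n,1,-2)$. If $\PP_g^1(\mu')$ is affine, then $\PP_g^1(\mu)$ contains no complete curve.
\end{proposition}

\begin{proof}
Suppose that a smooth projective curve $B$ carries a nonconstant family in $\PP_g^1(\mu)$, and put $a=m_1+1$. On $B$ we have $\kappa_1=(2g-2+n)a\psi_1$. Hence the cotangent line bundle $N$ at $p_1$ has positive degree. Fix a Hermitian metric on $N$.

A nonzero vector $\theta\in N$ determines a unique local coordinate $z$ at $p_1$ such that $dz=\theta$ at $p_1$ and $d(z^a)$ extends to a differential of type $\mu$. By compactness of $B$ there is $c>0$ such that $z$ identifies a neighborhood of $p_1$, containing no other marked point, with the disc $|z|<c\|\theta\|$.

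On $\bbP^1$ consider $Q(x)=x^{a+1}/(x-1)$. We have
$$dQ=\frac{x^a(ax-a-1)}{(x-1)^2}\,dx.$$
For large $R$, a branch $z$ of $Q^{1/a}$ identifies a neighborhood of $\infty$ with $\{|z|>R\}\cup\{\infty\}$. When $c\|\theta\|>2R$, remove $\{|z|\leq R\}$ from the curve and $\{|z|\geq2R\}\cup\{\infty\}$ from $\bbP^1$, and glue along the annulus $R<|z|<2R$. The forms $d(z^a)$ and $dQ$ agree there. This defines a holomorphic map
$$\Phi\colon\{\theta\in N: c\|\theta\|>2R\}\longrightarrow\PP_g^1(\mu').$$
The annulus $R<|z|<c\|\theta\|$ separates three marked points from a surface of genus $g$, and its modulus tends to infinity with $\|\theta\|$. So $\Phi(\theta)$ leaves every compact set as $\theta\to\infty$ in a fiber of $N$.

Let $f$ be a regular function on $\PP_g^1(\mu')$. The coefficient of degree $j$ in the fiberwise Laurent expansion of $f\circ\Phi$ is a holomorphic section of $N^{-j}$, so it vanishes for $j>0$. Hence $f\circ\Phi$ stays bounded as $\theta\to\infty$ in a fiber. If the stratum were affine, applying this to the coordinates of a closed embedding in affine space would give a contradiction.
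\end{proof}

\end{document}
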